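\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[A short proof of G\"ottsche's wall-crossing formula]
{A short proof of G\"ottsche's wall-crossing formula for 4-manifolds
with $b_+=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Donaldson invariants, wall-crossing, blowup formulas}
\maketitle

\section{Introduction}

On a simply connected $4$-manifold $X$ with $b_+=1$ the Donaldson
invariants vary with the period point of the metric. They jump when this
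point crosses the hyperplanes orthogonal to certain integral classes $\xi$
of negative square \cite{D}, \cite{Ko}, \cite{K-M}. The jump in degree $N$
is a signed sum of terms $\delta^X_{\xi,N}$, whose shape was predicted by
Kotschick and Morgan.

\begin{conj}[\cite{K-M}]\label{KM}
For $\alpha\in H_2(X,\Q)$, the number $\delta^X_{\xi,N}(\alpha^N)$ is given
by a polynomial in $\xi\cdot\alpha$ and $\alpha\cdot\alpha$, which is
determined by $N$, $\xi^2$ and the homotopy type of $X$.
\end{conj}

Assuming this conjecture, G\"ottsche \cite{G} expressed all the
$\delta^X_{\xi,N}$ through modular forms. We give a shorter proof of his
theorem, in the same generality and under the same assumption. We do not
prove the conjecture; for work on it see \cite{L}, \cite{C}, \cite{F-L}.

For rational surfaces, many wall-crossing terms had been computed in
\cite{F-Q} and \cite{E-G}, and Kotschick and Lisca \cite{K-L} had combined
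wall-crossing with the blowup formulas. Later Moore and Witten \cite{M-W}
derived G\"ottsche's formula by physical arguments. G\"ottsche, Nakajima and
Yoshioka \cite{G-N-Y} proved it for projective surfaces without
Conjecture~\ref{KM}, using localization on Hilbert schemes and the solution
of the Nekrasov conjecture.

The proof closest to ours is the original one. There the blowup formulas are
turned into recursions for the individual wall-crossing terms. The
coefficients are extended to nonnegative values of $\xi^2$ and collected in
a series in five variables, which satisfies four differential equations.
These leave one power series undetermined. It is characterized by Qin's
vanishing theorem for stable sheaves on $\PP_1\times\PP_1$, and then
identified by a lemma of Zagier, which applies the residue theorem on a
modular curve to Eisenstein series of all weights $4k$.

We instead subtract the claimed answer from $\delta^X_{\xi,N}$ and look at
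the lowest level $(N+3+\xi^2)/4$ on which the difference could be nonzero.
On that level the blowup relations have at most three terms, and they
determine the difference up to one constant. To show that the constant is
zero we use a diffeomorphism $\phi$ of a blowup of $\PP_2$, the product of
the reflections in two exceptional curves meeting once. A suitable Donaldson
invariant takes the same value at $\omega$ and at $\phi\omega$, so the
wall-crossing terms in between add up to zero. For the claimed answer this
relation reads
\[
\res_{q=0}(u^r\,du)=0,
\]
where $u$ is the series attached to the class of a point, and so it holds
trivially. Thus we need neither the extension of the coefficients, nor the
differential equations, nor stable sheaves, nor Zagier's lemma. No modular
transformation law is used. Classical theta identities serve only to put the
answer into the notation of \cite{G}.

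Several ingredients are not new. The use of blowup formulas follows
\cite{K-L} and \cite{G}. The description of the walls in
Lemma~\ref{walls}, which we reprove, and the choice of primitive classes in
Lemma~\ref{rigid} are from \cite{G}. That the formula is best written with
the differential $du$ was seen by G\"ottsche and Zagier \cite{G-Z}, who also
studied the walls through an isotropic class; compare \cite{M-W}. Letting
reflections act on chambers goes back to \cite{D} and \cite{F-M}. We have
not found the relation of Lemma~\ref{cusp}, or its use to determine the
wall-crossing terms, in the literature.

\section{Background material}

Throughout, $X$ is a smooth, closed, oriented, simply connected $4$-manifold
with $b_+(X)=1$ and $b_2(X)\ge2$, and Conjecture~\ref{KM} is assumed. Signs
and normalizations are those of \cite{G}.

\begin{nota}
We identify $H_2(X)$ with $H^2(X)$ and write $\xi^2=\xi\cdot\xi$.
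Congruences between integral classes are modulo $2$. Let
$A(X)=\Sym(H_2(X,\Q))[p]$, where the point class $p$ has degree $2$. We
write $A_N(X)$ for the part of degree $N$, and $\Sym^N\subset A_N(X)$ for
$\Sym^N(H_2(X,\Q))$. In the argument of a linear form on $A(X)$, products
and powers are taken in $A(X)$.

We fix a component $C_X$ of $\{\omega\in H^2(X,\R)\mid\omega^2>0\}$. It
serves as homology orientation, and all period points are taken in it. We
put $\widehat X=X\#\overline\PP_2$, so that
$H^2(\widehat X,\Z)=H^2(X,\Z)\oplus\Z E$ with $E\cdot E=-1$.
\end{nota}

\subsection{Walls and chambers}

\begin{defn}
Let $c,\xi\in H^2(X,\Z)$ and $N\ge0$. Put
\[
d(\xi,N)=\frac{N+3+\xi^2}{4},\qquad
\eps(c,\xi,N)=\frac{5N+3+\xi^2+(\xi-c)^2}{4}.
\]
We call $d(\xi,N)$ the \emph{level} of $\xi$ in degree $N$. The class $\xi$
is \emph{of type} $(c,N)$ if $\xi\equiv c$, $\xi^2<0$ and
$d(\xi,N)\in\Z_{\ge0}$. The \emph{walls} $\xi^\perp\cap C_X$ of these
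classes form a locally finite family and cut $C_X$ into \emph{chambers}. A
point on no wall is \emph{generic}. We write
$W^X_{c,N}(\omega_-,\omega_+)$ for the set of $\xi$ of type $(c,N)$ with
$\xi\cdot\omega_-<0<\xi\cdot\omega_+$.
\end{defn}

\begin{thm}[\cite{Ko}, \cite{K-M}]\label{wc}
The Donaldson invariant of degree $N$, for the integral lift $c$ of $w_2$,
depends only on the chamber of the period point. Denote it by
$\Phi^{X,\omega}_{c,N}$, for any $\omega$ in that chamber. There are linear
forms $\delta^X_{\xi,N}$ on $\Sym^N$ such that, on $\Sym^N$,
\begin{equation}\label{eq:wc}
\Phi^{X,\omega_+}_{c,N}-\Phi^{X,\omega_-}_{c,N}
=\sum_{\xi\in W^X_{c,N}(\omega_-,\omega_+)}
(-1)^{\eps(c,\xi,N)}\,\delta^X_{\xi,N}.
\end{equation}
If $\xi\not\equiv0$ and $d(\xi,N)=0$, then
$\delta^X_{\xi,N}(\alpha^N)=(\xi\cdot\alpha/2)^N$.
\end{thm}

The last statement is the classical case without bubbling, in which the link
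of the reducible connection is a projective space. It also supplies the
normalization in \cite{G}.

We need two formal properties of the invariants (see \cite{D-K},
\cite{Ko}). If $\phi$ is a diffeomorphism preserving the orientation of $X$
and the cone $C_X$, and if $v\in H^2(X,\Z)$, then
\begin{equation}\label{eq:nat}
\Phi^{X,\phi\omega}_{\phi c,N}(\phi A)=\Phi^{X,\omega}_{c,N}(A),\qquad
\Phi^{X,\omega}_{c+2v,N}=(-1)^{v^2}\Phi^{X,\omega}_{c,N}.
\end{equation}

\subsection{Blowup formulas}

For $0\le k\le3$ let $\kappa\in\{0,1\}$ be the parity of $k$, and put
\[
(\beta_0,\beta_1,\beta_2,\beta_3)=(1,\,1,\,0,\,-p).
\]
We use the same four blowup formulas as \cite{G}. See \cite{Ko} and
\cite[\S2]{F-S}, and for the formulation with chambers \cite{K-L} and
\cite[\S2]{E-G}.

\begin{thm}\label{blowup}
Let $c\not\equiv0$, let $\omega$ be a generic period point for $(c,N)$, and
let $s>0$ be small. Then for $A\in A_{N+\kappa-k}(X)$
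\[
\Phi^{\widehat X,\,\omega-sE}_{c+\kappa E,\,N+\kappa}(E^kA)
=\Phi^{X,\omega}_{c,N}(\beta_kA).
\]
\end{thm}

For $c\equiv0$ the formula with $k=1$ holds in the stable range, and outside
that range it is the definition of the right hand side.

\subsection{Extension of the wall-crossing terms}

The main theorem concerns linear forms on all of $A(X)$, whose definition we
now recall. Put $\delta^X_{\xi,N}=0$ unless $d(\xi,N)\in\Z_{\ge0}$, and
$\delta^X_\xi=\sum_N\delta^X_{\xi,N}$. For $m\in\Z$ let $\chi(m)=-1$ if
$m\equiv3\pmod4$, and $\chi(m)=1$ otherwise. Define
\begin{equation}\label{eq:B}
(B_k\delta)^X_\xi(A)=\sum_{m\equiv k\ (2)}\chi(m)\,
\delta^{\widehat X}_{\xi-mE}(E^kA).
\end{equation}
The sum is finite, because terms of negative level vanish. We use the same
notation for other families with this vanishing property.

\begin{defn}[{\cite[\S2.3]{G}}]\label{extend}
Call $(X,\xi)$ \emph{regular} if the intersection form of $X$ is odd,
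$b_2(X)\ge3$ and $\xi\not\equiv0$. Note that $(\widehat X,\xi-mE)$ is
always regular for odd $m$. Let $\xi^2<0$.
\begin{enumerate}
\item On $\Sym(H_2(X,\Q))$, the form $\delta^X_\xi$ is that of
Theorem~\ref{wc} if $(X,\xi)$ is regular, and is $(B_1\delta)^X_\xi$
otherwise.
\item It is extended to $A(X)$, by recursion on the power of $p$, through
$\delta^X_\xi(pA)=-(B_3\delta)^X_\xi(A)$.
\end{enumerate}
\end{defn}

With this definition \eqref{eq:wc} holds on all of $A_N(X)$. We do not need
this fact, but we recover it in Remark~\ref{allA}.

\subsection{Blowups of the projective plane}\label{plane}

Let $X_b$, for $b\ge2$, be the blowup of $\PP_2$ in $b$ points, no three on
a line. Let $H\in C_{X_b}$ be the hyperplane class and $E_1,\dots,E_b$ the
exceptional classes.

An exceptional curve of class $e$ splits off a summand $\overline\PP_2$.
Complex conjugation on this summand, isotoped to fix a ball, gives an
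orientation preserving diffeomorphism. It acts on homology by the reflection
$R_e(v)=v+2(v\cdot e)e$, which preserves $C_{X_b}$ (see \cite{F-M}). This
applies to $e=E_i$ and to $e=H-E_1-E_2$.

\begin{lem}\label{periods}
Period points are dense in
$U_b=\{H-\sum t_iE_i\mid\sum|t_i|<1\}$.
\end{lem}

\begin{proof}
The blowdown and the $b$ pencils of lines embed $X_b$ into
$\PP_2\times(\PP_1)^b$. Hence $(1-\sum t_i)H+\sum t_i(H-E_i)$ is a K\"ahler
class, and so a period point, if all $t_i>0$ and $\sum t_i<1$. The
reflections $R_{E_i}$ change the signs of the $t_i$.
\end{proof}

\section{Main Theorem}

\begin{nota}
Let $q=e^{2\pi i\tau}$ and $D=q\,d/dq$. For a Laurent series $g$ in
$q^{1/4}$, the residue $\res_{q=0}(g\,dq/q)$ is the constant term of $g$. Let
$\eta(\tau)=q^{1/24}\prod_{n>0}(1-q^n)$ and $\Delta=\eta^{24}$, and put
\[
G_2(\tau)=-\frac1{24}+\sum_{n>0}\sigma_1(n)q^n,\qquad
e_3(\tau)=\frac1{12}+2\sum_{n>0}(-1)^n\sigma_1^{\rm odd}(n)q^{n/2}.
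\]
Here $\sigma_1(n)$ is the sum of the divisors of $n$, and
$\sigma_1^{\rm odd}(n)$ is the sum of the odd ones. (The factor $(-1)^n$ is
omitted by a misprint in the preprint version of \cite{G}; compare
\cite[\S2.2]{G-Z}.) The proof works with the two series
\[
\theta=\sum_{m\ \rm even}q^{m^2/4},\qquad
\vartheta=\sum_{m\ \rm odd}\chi(m)\frac m2\,q^{m^2/4}
=\sum_{m>0\ \rm odd}\chi(m)\,m\,q^{m^2/4}
\]
and with
\begin{equation}\label{eq:fTu}
f=\frac{\vartheta}{\theta},\qquad T=\frac{D\log\theta}{f^2},\qquad
u=\frac{3D\log\theta-D\log\vartheta}{f^2}.
\end{equation}
By Jacobi's identity $\vartheta=\eta(2\tau)^3$, so $f$ is the function of
\cite{G}.
\end{nota}

\begin{rem}\label{modular}
In classical notation,
\[
T=-\frac{2G_2(2\tau)+e_3(2\tau)}{f^2},\qquad
u=-\frac{3e_3(2\tau)}{f^2},\qquad
8Du=f^2\,\frac{\Delta(2\tau)^2}{\Delta(\tau)\Delta(4\tau)}.
\]
\end{rem}

\begin{proof}
The first two formulas follow from
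$\theta=\eta(2\tau)^5/(\eta(\tau)\eta(4\tau))^2$, from
$D\log\eta(n\tau)=-nG_2(n\tau)$, and from
$e_3(2\tau)=-2G_2(\tau)+8G_2(2\tau)-8G_2(4\tau)$.

The third is in \cite[Lemma 2.6]{G-Z}, and can be seen as follows. With
$\theta_2=\sum_{n\in\Z} q^{(n+1/2)^2}$ and
$\theta_4=\sum_{n\in\Z}(-1)^nq^{n^2}$, we have Jacobi's identities
\cite[Ch.~2, 3]{B-B}
\[
2\vartheta=\theta\theta_2\theta_4,\quad
\theta^4=\theta_2^4+\theta_4^4,\quad
4D\log\frac{\theta_2}{\theta}=\theta_4^4,\quad
4D\log\frac{\theta}{\theta_4}=\theta_2^4.
\]
For $y=\theta_2^2/\theta_4^2$ they give $2f=\theta_2\theta_4$,
$u=y-y^{-1}$ and $D\log y=\theta^4/2$. Hence $8Du/f^2=\theta^8/f^4$, which
is the stated quotient by the product formulas for $\theta$ and $\vartheta$.
\end{proof}

\begin{thm}[G\"ottsche]\label{main}
Assume Conjecture~\ref{KM}. Let $X$ be a simply connected $4$-manifold with
$b_+=1$ and signature $\sigma(X)$, let $\xi\in H^2(X,\Z)$ satisfy
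$\xi^2<0$, and let $\alpha\in H_2(X,\Q)$. Put
\[
g^X_\xi=\exp\Big(\frac{\xi\cdot\alpha}{2f}\,z
-\frac{2G_2(2\tau)+e_3(2\tau)}{2f^2}\,(\alpha\cdot\alpha)z^2
-\frac{3e_3(2\tau)}{f^2}\,x\Big)\,
\frac{\theta^{\sigma(X)}f\,\Delta(2\tau)^2}{\Delta(\tau)\Delta(4\tau)}.
\]
Then, as power series in $z$ and $x$,
\[
\delta^X_\xi\big(\exp(\alpha z+px)\big)
=\res_{q=0}\big(q^{-\xi^2/4}g^X_\xi\,dq/q\big).
\]
\end{thm}

\section{Proof of the main theorem}

Define linear forms $\rho^X_\xi$ on $A(X)$ by
\begin{equation}\label{eq:rho}
\rho^X_\xi(e^{\alpha+px})=\res_{q=0}\Big[q^{-\xi^2/4}
\exp\Big(\frac{\xi\cdot\alpha}{2f}+\frac T2\,\alpha\cdot\alpha+ux\Big)\,
\theta^{\sigma(X)}\,\frac{8\,du}{f}\Big],
\end{equation}
read degree by degree in $\alpha$ and $x$. By Remark~\ref{modular}, the
theorem says that
\[
\gamma:=\delta-\rho
\]
is zero. We first check that $\delta$ and $\rho$ satisfy the same blowup
relations. On its lowest level this confines $\gamma$ to one constant
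(Lemma~\ref{rigid}). One further relation (Lemma~\ref{cusp}) then shows that
the constant vanishes.

\begin{lem}\label{model}
\begin{enumerate}
\item The form $\rho^X_\xi$ vanishes on $A_N(X)$ unless
$d(\xi,N)\in\Z_{\ge0}$. If $d(\xi,N)=0$, then
$\rho^X_\xi(\alpha^N)=(\xi\cdot\alpha/2)^N$.
\item For $0\le k\le3$ and $A\in A(X)$ we have
$(B_k\rho)^X_\xi(A)=\rho^X_\xi(\beta_kA)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each of $q^{-1/4}f$, $\frac12q^{-1/2}T$, $-4q^{1/2}u$ and $8q^{1/2}Du$
lies in $1+q\Q[[q]]$. So the part of degree $N$ of the bracket in
\eqref{eq:rho} lies in $q^{-d(\xi,N)}\Q[[q]]\,dq/q$, and terms containing
$T$ do not contribute to the coefficient of $q^{-d(\xi,N)}$. Both claims
follow.

(2) Replacing $(X,\xi,\alpha)$ by $(\widehat X,\xi-mE,\alpha+tE)$ multiplies
the bracket by $\theta^{-1}q^{m^2/4}\exp(wt-Tt^2/2)$, where $w=m/(2f)$. The
derivatives of orders $0,1,2,3$ of this exponential at $t=0$ are
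\[
1,\qquad w,\qquad w^2-T,\qquad w^3-3Tw.
\]
Now multiply by $\chi(m)$ and sum over $m\equiv k\pmod 2$. Since a factor
$m^2/4$ amounts to applying $D$, the operation $B_k$ multiplies the bracket
by
\[
\frac\theta\theta,\qquad \frac{\vartheta}{f\theta},\qquad
\frac{D\theta}{f^2\theta}-T,\qquad
\frac{D\vartheta}{f^3\theta}-\frac{3T\vartheta}{f\theta}
\]
respectively. By \eqref{eq:fTu} these are $1$, $1$, $0$ and $-u$.
\end{proof}

\begin{lem}\label{walls}
Let $\omega_\pm$ be generic for $(c,N)$, let $0\le k\le3$, and let $s>0$ be
small. Put $W=W^X_{c,N}(\omega_-,\omega_+)$ and
$\widehat W=W^{\widehat X}_{c+\kappa E,N+\kappa}(\omega_--sE,\omega_+-sE)$.
Then for $A\in A_{N+\kappa-k}(X)$
\[
\sum_{\zeta\in\widehat W}(-1)^{\eps(c+\kappa E,\zeta,N+\kappa)}
\delta^{\widehat X}_\zeta(E^kA)
=\sum_{\xi\in W}(-1)^{\eps(c,\xi,N)}(B_k\delta)^X_\xi(A).
\]
\end{lem}

\begin{proof}
The classes congruent to $c+\kappa E$ are the $\zeta=\xi-mE$ with
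$\xi\equiv c$ and $m\equiv\kappa\pmod2$. They satisfy
\begin{align}
d(\zeta,N+\kappa)&=d(\xi,N)-\tfrac14(m^2-\kappa),\label{eq:level}\\
\eps(c+\kappa E,\zeta,N+\kappa)&=\eps(c,\xi,N)
+\tfrac14\big(5\kappa-m^2-(m+\kappa)^2\big).\label{eq:sign}
\end{align}
The last term of \eqref{eq:sign} is an integer, which is odd exactly when
$\chi(m)=-1$.

It remains to see that a class $\zeta$ of type $(c+\kappa E,N+\kappa)$ lies
in $\widehat W$ if and only if $\xi\in W$. If $\xi=0$, neither holds. If
$\xi\ne0$, there are two cases. Either $\xi^2\ge0$, and then $\xi$ has
constant nonzero sign on $C_X$. Or $\xi^2<0$, and then $\xi$ is of type
$(c,N)$ by \eqref{eq:level}. In both cases
$\zeta\cdot\omega_\pm=\xi\cdot\omega_\pm\ne0$. By local finiteness of the
walls, none of these signs changes when $\omega_\pm$ is replaced by
$\omega_\pm-sE$. This proves the claim.
\end{proof}

Let $(X,c)$ be regular, let $\omega_\pm$ be generic period points, and let
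$k\le2$. Then for $A\in\Sym^{N+\kappa-k}$
\begin{equation}\label{eq:rel}
\sum_{\xi\in W}(-1)^{\eps(c,\xi,N)}
\Big((B_k\gamma)^X_\xi(A)-\gamma^X_\xi(\beta_kA)\Big)=0.
\end{equation}
Indeed, with $\delta$ in place of $\gamma$ this is the difference of the
blowup formulas at $\omega_+$ and $\omega_-$, by \eqref{eq:wc} and
Lemma~\ref{walls}. With $\rho$ in place of $\gamma$ it holds term by term,
by Lemma~\ref{model}.

We will prove the following statement by induction on $d\ge1$.
\begin{quote}
$(V_d)$\quad For all $b\ge2$ and all $\xi\not\equiv0$ with $\xi^2<0$, the
form $\gamma^{X_b}_\xi$ vanishes on $\Sym^N$ whenever $d(\xi,N)<d$.
\end{quote}

\begin{lem}\label{rigid}
Assume $(V_d)$. Then there is a constant $\lambda$ such that
\[
\gamma^{X_b}_\xi(\alpha_1\cdots\alpha_N)
=\lambda\prod_{i=1}^N\frac{\xi\cdot\alpha_i}{2}
\]
for all $b\ge2$, all $N$, and all $\xi\not\equiv0$ with $\xi^2<0$ and
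$d(\xi,N)=d$.
\end{lem}

\begin{proof}
The conditions on $\xi$ say that $-\xi^2=N+3-4d\ge1$, so the degrees that
occur are the $N\ge4d-2$. By Conjecture~\ref{KM} and \eqref{eq:rho} there is
a polynomial $P_{b,N}(L,Q)$, homogeneous of degree $N$ when $Q$ has degree
$2$, such that for all these $\xi$
\[
\gamma^{X_b}_\xi(\alpha^N)=P_{b,N}(\xi\cdot\alpha/2,\ \alpha\cdot\alpha).
\]

Write $N+3-4d=2n+1+j$ with $n\ge0$ and $j\in\{0,1\}$, and take
\[
c=\xi=nH-(n+1)E_1-jE_2.
\]
This class is primitive, has level $d$, and is orthogonal to
$H-\frac n{n+1}E_1\in U_b$. Choose a point of $\xi^\perp\cap U_b$ on no
other wall of type $(c,N)$. By Lemma~\ref{periods} there are generic period
points $\omega_\pm$ close to it with
$\xi\cdot\omega_-<0<\xi\cdot\omega_+$. Then $W$ consists of $\xi$ and
possibly some of $3\xi,5\xi,\dots$, which have smaller level.

By $(V_d)$ and \eqref{eq:level}, only the summand of $\xi$ survives in
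\eqref{eq:rel}, and in $B_k\gamma$ only the terms with $m=\pm\kappa$. So for
$\alpha\in H_2(X_b,\Q)$ and $E=E_{b+1}$, the cases $k=0,2,1$ give
\begin{gather*}
\gamma^{X_{b+1}}_\xi(\alpha^N)=\gamma^{X_b}_\xi(\alpha^N),\qquad
\gamma^{X_{b+1}}_\xi(E^2\alpha^{N-2})=0,\\
\gamma^{X_{b+1}}_{\xi-E}(E\alpha^N)-\gamma^{X_{b+1}}_{\xi+E}(E\alpha^N)
=\gamma^{X_b}_\xi(\alpha^N).
\end{gather*}
The functions $\xi\cdot\alpha$ and $\alpha\cdot\alpha$ on $H_2(X_b,\Q)$ are
algebraically independent. Hence the first equation says that
$P_{b,N}=P_N$ does not depend on $b$. The second says that $P_N(L,Q-t^2)$
has no term in $t^2$. Thus $\partial P_N/\partial Q=0$ and
$P_N=\lambda_NL^N$. By polarization we get the stated formula with
$\lambda_N$ in place of $\lambda$. The third equation now reads
$(\frac12+\frac12)\lambda_{N+1}=\lambda_N$.
\end{proof}

\begin{lem}\label{cusp}
Let $r\ge1$ be odd and $b=r+2$. Put
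\[
S_r(\gamma)=\sum_{\substack{m_2,\dots,m_b\ \rm odd\\ m_2>0}}
m_2\,\chi(m_2)\cdots\chi(m_b)\;
\gamma^{X_b}_{-m_2E_2-\dots-m_bE_b}(E_3^3\cdots E_b^3).
\]
Then $S_r(\gamma)=0$.
\end{lem}

\begin{proof}
We show that both $S_r(\rho)$ and $S_r(\delta)$ vanish. Apply
Lemma~\ref{model}(2) with $k=3$ to $E_b,\dots,E_3$ in turn. As
$\sigma(X_2)=-1$ and $\vartheta=f\theta$, we get
\begin{align*}
(-1)^rS_r(\rho)&=\sum_{m>0\ \rm odd}m\chi(m)\,\rho^{X_2}_{-mE_2}(p^r)\\
&=\res_{q=0}\Big(\vartheta\,u^r\,\theta^{-1}\,\frac{8\,du}f\Big)
=8\res_{q=0}(u^r\,du)=0.
\end{align*}

For $\delta$ we put
\[
F=H-E_1,\qquad c=E_2+\dots+E_b,\qquad A=E_3^3\cdots E_b^3,\qquad N=3r.
\]
Then $F^2=0$, and the lattice $F^\perp$ has the basis $F,E_2,\dots,E_b$. By
\S\ref{plane} there is a diffeomorphism $\phi$ acting as
$R_{E_2}R_{F-E_2}$. It fixes $F,E_3,\dots,E_b$ and sends $E_2$ to $E_2+2F$.
Thus $\phi A=A$ and $\phi c=c+2F$. For every generic period point $\omega$,
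\eqref{eq:nat} therefore gives
$\Phi^{X_b,\phi\omega}_{c,N}(A)=\Phi^{X_b,\omega}_{c,N}(A)$, that is,
\begin{equation}\label{eq:loop}
\sum_{\xi\in W}(-1)^{\eps(c,\xi,N)}\delta^{X_b}_\xi(A)=0,
\qquad W=W^{X_b}_{c,N}(\omega,\phi\omega).
\end{equation}

We choose $\omega$ with $(N+3)(F\cdot\omega)^2<\omega^2$. This open
condition holds at $H-tE_1\in U_b$ for $t$ close to $1$, so
Lemma~\ref{periods} provides such an $\omega$. We claim that then
$W\subset F^\perp$. A class $\xi\in W$ is orthogonal to some $\omega'$ on
the segment from $\omega$ to $\phi\omega$. The direction of this segment
lies in the negative semidefinite space $F^\perp$, and its endpoints have
the same square. So $F\cdot\omega'=F\cdot\omega$ and, by concavity,
$(\omega')^2\ge\omega^2$. The projection of $F$ to the negative definite
space $(\omega')^\perp$ has square $-(F\cdot\omega')^2/(\omega')^2$. The
Cauchy--Schwarz inequality in that space gives
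\[
(\xi\cdot F)^2\le-\xi^2\,\frac{(F\cdot\omega')^2}{(\omega')^2}
\le(N+3)\frac{(F\cdot\omega)^2}{\omega^2}<1,
\]
so the integer $\xi\cdot F$ is zero.

Hence every $\xi\in W$ has the form
\[
\xi=2aF-m_2E_2-\dots-m_bE_b,\qquad a\in\Z,\quad m_i\text{ odd},\quad
\textstyle\sum m_i^2\le N+3.
\]
Conversely all these classes are of type $(c,N)$, because $r$ is odd. The
numbers $\xi^2$ and $\xi\cdot E_3,\dots,\xi\cdot E_b$ do not depend on $a$.
By Conjecture~\ref{KM}, neither does $\delta^{X_b}_\xi(A)$. Moreover
$\xi^2+(\xi-c)^2=-\sum(m_i^2+(m_i+1)^2)$, so as in \eqref{eq:sign} we have
$(-1)^{\eps(c,\xi,N)}=\pm\chi(m_2)\cdots\chi(m_b)$, with a sign independent
of $\xi$.

Finally we fix the $m_i$ and count the $a$ with $\xi\in W$. Since
$\phi^{-1}\xi=\xi+2m_2F$, the condition is
\[
-2m_2\,F\cdot\omega<\xi\cdot\omega<0.
\]
As $a$ varies, $\xi\cdot\omega$ runs through an arithmetic progression with
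difference $2F\cdot\omega>0$. It avoids $0$, because $\omega$ is generic. So
there are exactly $m_2$ solutions if $m_2>0$, and none if $m_2<0$. Thus
\eqref{eq:loop} says $\pm S_r(\delta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The statement $(V_1)$ holds by the last part of Theorem~\ref{wc} and
Lemma~\ref{model}(1). Assume $(V_d)$, let $\lambda$ be the constant of
Lemma~\ref{rigid}, and take $r=2d-1$. The terms of $S_r(\gamma)$ have level
$(6d-\sum m_i^2)/4$, where the sum is over $2d$ odd squares. This level is
$d$ if all $m_i=\pm1$, and smaller otherwise. Therefore
\[
0=S_r(\gamma)
=\lambda\Big(\big(\tfrac12\big)^3-\big(-\tfrac12\big)^3\Big)^r
=\frac{\lambda}{4^r}.
\]
So $\lambda=0$, which proves $(V_{d+1})$.

Now let $(X,\xi)$ be regular. The intersection form of $X$ is odd,
indefinite and unimodular, hence diagonal. So $X$ has the oriented homotopy
type of some $X_b$ with $b\ge2$ (see \cite{M-H}). By Conjecture~\ref{KM} and
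\eqref{eq:rho}, we get $\delta^X_\xi=\rho^X_\xi$ on $\Sym(H_2(X,\Q))$. All
other values of $\delta$ are obtained from these by the two rules of
Definition~\ref{extend}. By Lemma~\ref{model}(2), $\rho$ obeys the same
rules. Hence $\delta=\rho$.
\end{proof}

\begin{rem}\label{allA}
Formula \eqref{eq:wc} holds on all of $A_N(X)$, for every $X$ and $c$. For
regular $(X,c)$ this follows by induction on the power of $p$, from
Theorem~\ref{blowup} and Lemma~\ref{walls} with $k=3$. For arbitrary
$(X,c)$, the pair $(\widehat X,c+E)$ is regular. We then use the case $k=1$
together with $B_1\delta=\delta$, which holds by Theorem~\ref{main} and
Lemma~\ref{model}.
\end{rem}

\begin{rem}
For $r=1$, the relation $S_1(\delta)=0$ says that $\delta^{X_2}_\xi(p)=0$
when $\xi^2=-1$. For such $\xi$ and any $X$, the theorem gives
$\delta^X_\xi(p)=-(\sigma(X)+1)/2$. This agrees with the direct
gauge-theoretic computation in \cite[Proposition 2.1]{L}.
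\end{rem}

\section{Possible generalizations}

The induction takes place entirely on the manifolds $X_b$, and homotopy
invariance enters only in the last paragraph of the proof. Suppose that the
polynomial in Conjecture~\ref{KM} is allowed to depend on the diffeomorphism
type of $X$. Then our argument, like that of \cite{G}, still proves
Theorem~\ref{main} for rational surfaces $X$, because $\widehat X$ is
diffeomorphic to some $X_b$.

For manifolds with $b_1=0$ that are not simply connected, the method of
\cite[\S5]{G} leaves a power series undetermined, since they cannot be
compared with $\PP_1\times\PP_1$. The diffeomorphism of Lemma~\ref{cusp}
needs no complex structure, only two embedded spheres of square $-1$ with
intersection number $1$. It may therefore determine this series for
manifolds that contain such spheres. We have not carried this out.

\end{document}
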